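\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\er}{\mathbb R}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\nd}{n_{\mathcal D}}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bz}{\mathbf z}
\newcommand{\hyp}{\textup{(\textit{H})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the propagation of chaos for Lagrangian stochastic
models with specular reflection}
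\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short probabilistic proof of the theorem of Bossy and
Jabir on the particle approximation of Lagrangian stochastic models with
specular reflection. It rests on Girsanov's theorem and two elementary lemmas,
and uses neither compactness nor PDE theory. It gives convergence in total
variation, for a bounded measurable kernel and an arbitrary initial law, and it
constructs the limit process along the way.
\end{abstract}

\section{Introduction}

Let $\Dd$ be a smooth bounded open subset of $\er^d$, with outward unit normal
$\nd$. We are concerned with the following model, on a time interval $[0,T]$,
for the position and velocity of a particle that bounces elastically on
$\partial\Dd$:
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
&X_t=X_0+\int_0^tU_s\,ds,\qquad
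 U_t=U_0+\int_0^tB[X_s;\rho(s)]\,ds+\sigma W_t+K_t,\\
&K_t=-2\sum_{0<s\le t}\big(U_{s^-}\cdot\nd(X_s)\big)\nd(X_s)
 \1_{\{X_s\in\partial\Dd\}},\\
&(X_0,U_0)\sim\mu_0,\qquad (X_t,U_t)\sim\rho(t,x,u)\,dx\,du
 \quad\text{for }t\in(0,T].
\end{aligned}\right.
\end{equation}
Here $W$ is a Brownian motion in $\er^d$, and the drift is the conditional mean
of $b(U_t)$ given the position:
\[
B[x;p]=\frac{\int b(v)p(x,v)\,dv}{\int p(x,v)\,dv},
\]
with the value $0$ wherever the ratio is undefined. To evaluate this drift on an
empirical measure, one fixes a probability density $\phi$ on $\er^d$ and sets,
for $\epsilon>0$ and a probability measure $\gamma$ on
$\overline\Dd\times\er^d$,
\begin{equation}\label{eq:Beps}
B_\epsilon[x;\gamma]=
\frac{\int b(v)\beta_\epsilon(y)\phi_\epsilon(x-y)\,\gamma(dy,dv)}
{\int\beta_\epsilon(y)\phi_\epsilon(x-y)\,\gamma(dy,dv)+\epsilon},
\qquad \phi_\epsilon=\epsilon^{-d}\phi(\cdot/\epsilon),\quad
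\beta_\epsilon(y)=\1_{\{\operatorname{dist}(y,\partial\Dd)>\epsilon\}}.
\end{equation}
The associated particle system is
\begin{equation}\label{eq:particles}
X^i_t=X^i_0+\int_0^tU^i_s\,ds,\qquad
U^i_t=U^i_0+\int_0^tB_\epsilon[X^i_s;\mu^N_s]\,ds+\sigma W^i_t+K^i_t,
\qquad 1\le i\le N,
\end{equation}
where $\mu^N_s=\frac1N\sum_j\delta_{(X^j_s,U^j_s)}$, the term $K^i$ is built from
$(X^i,U^i)$ as in \eqref{eq:model}, the $W^i$ are independent Brownian motions,
and the initial law is $\mu_0^{\otimes N}$.

The unconfined model was analysed by Bossy, Jabir and Talay \cite{BJT}, and the
model in a half-space by Bossy and Jabir \cite{BJ11}. For a bounded domain, Bossy
and Jabir established the well-posedness of \eqref{eq:model} in \cite{BJ15}. They
then proved in \cite[Theorem 2.1]{BJ18} that \eqref{eq:particles} propagates
chaos towards \eqref{eq:model} when $N\to\infty$ and then $\epsilon\to0$. Their
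proof obtains limit points by tightness, identifies the jump term of these limit
points through estimates on boundary traces, and removes the smoothing by a
weighted energy estimate for the Fokker--Planck equation. It depends on the trace
theory and on the Maxwellian upper and lower bounds developed in \cite{BJ15}.

We recover this result, in a stronger form, in Theorem \ref{thm:main}. All the
laws involved have densities with respect to the law of the reflected process
without drift, so the jump term never has to be identified. Their relative
entropies are given by Girsanov's formula, in which the boundary does not appear.
It then remains to bound a difference of drifts by an entropy, and this is done
by Lemmas \ref{lem:drift} and \ref{lem:lln}. The only result on the model that we
import is the well-posedness of the linear equation with $b=0$, which is already
needed to define \eqref{eq:particles}.

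\begin{remark}[About the closest earlier method]
Arnese \cite{Arnese} uses relative entropy to prove well-posedness and a rate of
propagation of chaos for conditional McKean--Vlasov equations with nondegenerate
noise and no boundary. He treats the same two limits, views the smoothed drift as
a conditional expectation, and cancels its denominator by an information
inequality. Our plan is the same. His argument leads to the entropy of the limit
density relative to its mollification, which he controls by higher order
regularity estimates; he notes that he cannot obtain these for the kinetic model
of \cite{BJT}. The new point here is Lemma \ref{lem:drift}(b). It is stated for
the Hellinger distance, whose triangle inequality leaves only an $L^1$
mollification error, and that error vanishes for every density. Thus no
regularity and no lower bound are needed. In exchange, we obtain no explicit rate
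in $\epsilon$.
\end{remark}

\begin{remark}[About the other borrowed ideas]
The Picard iteration based on Girsanov's theorem and Pinsker's inequality, and
the device of changing the drift of $k$ particles only, are taken from Lacker
\cite{Lacker18}. Applying Gronwall's lemma to the entropy of the whole system is
the method of Jabin and Wang \cite{JW}; see Jabir \cite{Jabir} for a version on
path space. In place of their exponential moment estimates we use successive
conditioning, an idea found in Marton \cite{Marton} and Dupuis and Ellis
\cite{DE}, and in another form in Lacker \cite{Lacker23}.
\end{remark}

\paragraph{Notation.}
The paths $(X,U,K)$ lie in
$\Ee=\mathcal C([0,T];\overline\Dd)\times\mathbb D([0,T];\er^d)\times
\mathbb D([0,T];\er^d)$. We write $Z^i_t=(X^i_t,U^i_t)$ and
$\bZ_t=(Z^1_t,\dots,Z^N_t)$. Solutions are weak solutions, on an arbitrary
filtered probability space. Measures are identified with their densities,
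$|\Dd|$ is the volume of $\Dd$, and $\langle F,\mu\rangle=\int F\,d\mu$. The total
variation norm is $\|\mu\|=\sup_{|F|\le1}\langle F,\mu\rangle$; for densities it
is the $L^1$ norm.

The relative entropy is $H(\mu|\nu)=\int\log(d\mu/d\nu)\,d\mu$ if $\mu\ll\nu$, and
$+\infty$ otherwise. For laws on $\Ee^N$, $H_t$ is the relative entropy of their
restrictions to the time interval $[0,t]$; it dominates the relative entropy of
their marginals at time $t$. For nonnegative integrable functions on
$\Dd\times\er^d$, the Hellinger distance is
$h(p,q)=\|\sqrt p-\sqrt q\|_{L^2}$, and $h^2(p,q)\le\|p-q\|$. We use the chain
rule for $H$ (see \cite{DE}) and, for probability measures and probability
densities, the classical inequalities
\begin{equation}\label{eq:classical}
\|\mu-\nu\|^2\le2H(\mu|\nu)\ \text{ (Pinsker)},\qquad
\|p-q\|\le2h(p,q),\qquad h^2(p,q)\le H(p|q).
\end{equation}

\section{Main results}

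\paragraph{Hypotheses.}
The following conditions, denoted by \hyp, are in force throughout.
\begin{description}
\item[\textit{H-(i)}] $\Dd$ is open and bounded, $\partial\Dd$ is a compact
$\mathcal C^3$ submanifold of $\er^d$, and $\mu_0(\Dd\times\er^d)=1$.
\item[\textit{H-(ii)}] $b:\er^d\to\er^d$ is bounded and Borel, and $\sigma>0$.
\item[\textit{H-(iii)}] $\phi$ is a bounded probability density on $\er^d$.
\end{description}
They are weaker than those of \cite{BJ18}, where in addition $b$ is continuous,
$\phi$ is $\mathcal C^1$ with compact support, and $\mu_0$ has a density subject
to weighted integrability conditions and to pointwise upper and lower bounds.

\begin{theorem}\label{thm:main}
Under \hyp, equations \eqref{eq:model} and \eqref{eq:particles} have solutions,
which are unique in law. Denote their laws by $\PP$ on $\Ee$ and by
$\PP^{\epsilon,N}$ on $\Ee^N$, and let $\PP^{\epsilon,N}_k$ be the law of the
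first $k$ particles. Then, for all $k\ge1$ and all bounded Borel functions
$F_1,\dots,F_k$ on $\Ee$, the following iterated limit exists and
\begin{equation}\label{eq:chaos}
\lim_{\epsilon\to0^+}\lim_{N\to\infty}
\big\langle F_1\otimes\dots\otimes F_k,\PP^{\epsilon,N}_k\big\rangle
=\prod_{l=1}^k\langle F_l,\PP\rangle .
\end{equation}
Moreover,
$\lim_{\epsilon\to0^+}\lim_{N\to\infty}\|\PP^{\epsilon,N}_k-\PP^{\otimes k}\|=0$.
\end{theorem}

For bounded continuous $F_l$, \eqref{eq:chaos} is \cite[Theorem 2.1]{BJ18}. Our
starting point is the following linear result, whose proof in \cite{BJ15} is by
local straightening of the boundary and involves no PDE.

\begin{proposition}[{\cite[Theorem 2.1]{BJ15}}]\label{prop:linear}
Let $\Dd$ be as in H-(i) and let $(x_0,u_0)\in\Dd\times\er^d$. The equations for
$(X,U,K)$ in \eqref{eq:model}, with $b=0$ and $(X_0,U_0)=(x_0,u_0)$, have a weak
solution, and pathwise uniqueness holds. Almost surely, $X$ hits $\partial\Dd$
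only finitely many times in $[0,T]$.
\end{proposition}

By a \emph{drift} we mean a bounded Borel map
$A=(A^1,\dots,A^N):[0,T]\times(\overline\Dd\times\er^d)^N\to(\er^d)^N$. The
\emph{system with drift $A$} is \eqref{eq:particles} with $A^i(s,\bZ_s)$ in place
of $B_\epsilon[X^i_s;\mu^N_s]$.

\begin{corollary}\label{cor:girsanov}
The system with drift $A$ has a solution, and its law $\QQ_A$ on $\Ee^N$ is
unique. For any two drifts $A$ and $A'$,
\begin{equation}\label{eq:entropy}
H_t(\QQ_A|\QQ_{A'})=\frac1{2\sigma^2}\int_0^t\sum_{i=1}^N
\EE_{\QQ_A}\big|A^i(s,\bZ_s)-A'^{\,i}(s,\bZ_s)\big|^2\,ds .
\end{equation}
If $N=1$ and $t>0$, then $Z_t$ has a Lebesgue density under $\QQ_A$.
\end{corollary}

This is a routine application of Girsanov's theorem, written out in the appendix.
It gives the well-posedness of \eqref{eq:particles}. The uniqueness statement has
two further consequences. First, $\PP^{\epsilon,N}$ is exchangeable. Second, if
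$A^i(s,\bz)=V(s,x^i)$ for all $i\le k$, then the first $k$ particles have law
$\QQ_V^{\otimes k}$ under $\QQ_A$, since they solve the same system as $k$
independent particles with drift $V$.

Time-marginal densities are always chosen jointly measurable in $(t,x,u)$, so
that $(t,x)\mapsto B[x;\rho(t)]$ is a drift. By the last assertion of the
corollary, the choice of version has no effect on the equations.

\section{Proof of Theorem \ref{thm:main}}

Put $B_0=B$. For $\epsilon\ge0$, let $(E_\epsilon)$ denote equation
\eqref{eq:model} with $B_\epsilon$ in place of $B$, so that $(E_0)$ is
\eqref{eq:model} itself. Set
\[
M=2\|b\|_\infty,\qquad
\Lambda_\epsilon=M\|\phi\|_\infty\,\epsilon^{-d-1}\quad(\epsilon>0).
\]
Since $|B_\epsilon|\le\|b\|_\infty$, any two values of $b$ or of the $B_\epsilon$
differ by at most $M$. The proof has three steps.

\begin{proposition}\label{prop:existence}
For every $\epsilon\ge0$, equation $(E_\epsilon)$ has a solution.
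\end{proposition}

\begin{proposition}\label{prop:N}
Let $\epsilon>0$ and let $\PP^\epsilon$ be the law of any solution to
$(E_\epsilon)$. For $1\le k\le N$,
\[
\big\|\PP^{\epsilon,N}_k-(\PP^\epsilon)^{\otimes k}\big\|^2
\le\frac{4k}{N}\exp\big(2\Lambda_\epsilon^2T/\sigma^2\big).
\]
\end{proposition}

\begin{proposition}\label{prop:eps}
Let $\PP$ be the law of any solution to \eqref{eq:model}. Then
$\|\PP^\epsilon-\PP\|\to0$ as $\epsilon\to0^+$.
\end{proposition}

The theorem follows at once. Proposition \ref{prop:N} shows that $\PP^\epsilon$
is unique, being the limit of $\PP^{\epsilon,N}_1$, and that the inner limits in
the theorem exist and are obtained by replacing $\PP^{\epsilon,N}_k$ with
$(\PP^\epsilon)^{\otimes k}$. Proposition \ref{prop:eps} shows that $\PP$ is
unique, being the limit of $\PP^\epsilon$, and it gives the outer limits because
$\|(\PP^\epsilon)^{\otimes k}-\PP^{\otimes k}\|\le k\|\PP^\epsilon-\PP\|$.

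\subsection{Estimates on the drift and existence}

For an integrable function $p$ on $\Dd\times\er^d$, define $S_0p=p$ and, for
$\epsilon>0$,
\[
S_\epsilon p(x,v)=\int_\Dd\beta_\epsilon(y)\phi_\epsilon(x-y)\,p(y,v)\,dy,
\qquad (x,v)\in\Dd\times\er^d .
\]
The operator $S_\epsilon$ preserves positivity and does not increase the $L^1$
norm.

\begin{lemma}\label{lem:drift}
\textup{(a)} Let $\epsilon>0$ and let $\gamma,\gamma'$ be probability measures on
$\overline\Dd\times\er^d$. The function
\[
\psi_{x,\gamma}(y,v)=\epsilon^{-1}\big(b(v)-B_\epsilon[x;\gamma]\big)
\beta_\epsilon(y)\phi_\epsilon(x-y)
\]
is bounded by $\Lambda_\epsilon$, and
$\big|B_\epsilon[x;\gamma']-B_\epsilon[x;\gamma]\big|
\le|\langle\psi_{x,\gamma},\gamma'-\gamma\rangle|$.

\smallskip\noindent
\textup{(b)} Let $\epsilon\ge0$ and let $p,q$ be probability densities on
$\Dd\times\er^d$. Then
\begin{equation}\label{eq:key}
\int\big|B[x;p]-B_\epsilon[x;q]\big|^2p(x,u)\,dx\,du
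\le12M^2\Big(h^2(p,q)+\|p-S_\epsilon p\|+\epsilon|\Dd|\Big).
\end{equation}
\end{lemma}

\begin{proof}
(a) Write $c=B_\epsilon[x;\gamma]$ and
$\kappa(y)=\beta_\epsilon(y)\phi_\epsilon(x-y)$. By \eqref{eq:Beps},
$\langle(b-c)\kappa,\gamma\rangle=\epsilon c$. Hence
\[
\big(\langle\kappa,\gamma'\rangle+\epsilon\big)\big(B_\epsilon[x;\gamma']-c\big)
=\langle(b-c)\kappa,\gamma'\rangle-\epsilon c
=\langle(b-c)\kappa,\gamma'-\gamma\rangle,
\]
and the first factor on the left is at least $\epsilon$.

(b) Let $r=S_\epsilon q$. Fix $x$ such that $p(x,\cdot)$ and $r(x,\cdot)$ are
integrable, and set
\[
c=B_\epsilon[x;q],\qquad \Delta=|B[x;p]-c|,\qquad
\bar p=\int p(x,v)\,dv,\qquad
\eta^2=\int\big(\sqrt p-\sqrt r\big)^2(x,v)\,dv .
\]
As in (a), $\int(b-c)r\,dv=\epsilon c$; this also holds for $\epsilon=0$. From
$r-p=2\sqrt p\,(\sqrt r-\sqrt p)+(\sqrt r-\sqrt p)^2$ and the Cauchy--Schwarz
inequality, $\int|p-r|\,dv\le2\eta\sqrt{\bar p}+\eta^2$. Therefore
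\[
\bar p\,\Delta=\Big|\int(b-c)p\,dv\Big|
=\Big|\int(b-c)(p-r)\,dv+\epsilon c\Big|
\le M\big(2\eta\sqrt{\bar p}+\eta^2+\epsilon\big).
\]
Multiply by $\Delta$, and use $\Delta\le M$ together with
$2M\eta\sqrt{\bar p}\,\Delta\le\frac12\bar p\,\Delta^2+2M^2\eta^2$. This gives
$\bar p\,\Delta^2\le M^2(6\eta^2+2\epsilon)$. Integrating in $x$, we bound the
left side of \eqref{eq:key} by
$M^2\big(6h^2(p,S_\epsilon q)+2\epsilon|\Dd|\big)$.

By the Cauchy--Schwarz inequality again,
$(\sqrt{S_\epsilon p}-\sqrt{S_\epsilon q})^2\le
S_\epsilon\big((\sqrt p-\sqrt q)^2\big)$, so that
$h(S_\epsilon p,S_\epsilon q)\le h(p,q)$. The triangle inequality now yields
\[
h^2(p,S_\epsilon q)\le2h^2(p,S_\epsilon p)+2h^2(S_\epsilon p,S_\epsilon q)
\le2\|p-S_\epsilon p\|+2h^2(p,q). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Fix $\epsilon\ge0$. For all probability densities $p,q$,
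\begin{equation}\label{eq:lip}
\int\big|B_\epsilon[x;p]-B_\epsilon[x;q]\big|^2p(x,u)\,dx\,du\le L\,h^2(p,q),
\end{equation}
with $L=12M^2$ if $\epsilon=0$, by Lemma \ref{lem:drift}(b), and with
$L=4\Lambda_\epsilon^2$ if $\epsilon>0$, by Lemma \ref{lem:drift}(a) and
\eqref{eq:classical}.

For a law $P$ on $\Ee$ with marginal densities $\rho(t)$, $t>0$, let
$\Phi(P)=\QQ_V$ with $V(t,x)=B_\epsilon[x;\rho(t)]$. We look for a fixed point of
$\Phi$. Let $P_0=\QQ_0$ and $P_{n+1}=\Phi(P_n)$, let $\rho_n(t)$ be the marginal
densities of $P_n$, and put $e_n(t)=H_t(P_n|P_{n+1})$. By \eqref{eq:entropy},
$e_0(T)<\infty$. For $n\ge1$, by \eqref{eq:entropy}, then \eqref{eq:lip} with
$p=\rho_n(s)$ and $q=\rho_{n-1}(s)$, then \eqref{eq:classical} and the symmetry
of $h$,
\[
e_n(t)\le\frac L{2\sigma^2}\int_0^th^2\big(\rho_{n-1}(s),\rho_n(s)\big)\,ds
\le\frac L{2\sigma^2}\int_0^te_{n-1}(s)\,ds .
\]
Thus $e_n(T)\le e_0(T)\,(LT/2\sigma^2)^n/n!$. By Pinsker's inequality, $P_n$
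converges in total variation to a law $P$, which therefore has marginal densities
$\rho(t)$ for $t>0$. Finally, using \eqref{eq:entropy} and replacing the weight
$\rho_{n+1}$ by $\rho_n$ in order to apply \eqref{eq:lip}, we get
\begin{align*}
2\sigma^2H_T\big(P_{n+1}|\Phi(P)\big)
&=\int_0^T\!\!\int\big|B_\epsilon[x;\rho_n(s)]-B_\epsilon[x;\rho(s)]\big|^2
\rho_{n+1}(s,x,u)\,dx\,du\,ds\\
&\le T\big(M^2\|P_{n+1}-P_n\|+L\|P_n-P\|\big)\longrightarrow0 .
\end{align*}
Hence $P=\Phi(P)$.
\end{proof}

\subsection{The limit in $N$ for fixed $\epsilon$}

We need a law of large numbers for dependent variables, with an error controlled
by their entropy relative to a product law.

\begin{lemma}\label{lem:lln}
Let $\xi^1,\dots,\xi^N$ be random variables in a Polish space $G$, with joint law
$Q$ and empirical measure $\mu^N$. For every probability measure $\gamma$ on $G$
and every Borel map $\psi:G\times G\to\er^d$ with $|\psi|\le\Lambda$,
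\[
N\,\EE\big|\langle\psi(\xi^1,\cdot),\mu^N-\gamma\rangle\big|^2
\le\Lambda^2\big(8+4H(Q|\gamma^{\otimes N})\big).
\]
\end{lemma}

\begin{proof}
Let $\nu_j$ be the conditional law of $\xi^j$ given $\xi^1,\dots,\xi^{j-1}$, and
write
\[
N\langle\psi(\xi^1,\cdot),\mu^N-\gamma\rangle
=\sum_{j=1}^N\langle\psi(\xi^1,\cdot),\delta_{\xi^j}-\nu_j\rangle
+\sum_{j=1}^N\langle\psi(\xi^1,\cdot),\nu_j-\gamma\rangle=:I+J .
\]
The $j$th term of $I$ is a function of $\xi^1,\dots,\xi^j$ bounded by $2\Lambda$,
and for $j\ge2$ it is centred given $\xi^1,\dots,\xi^{j-1}$. These terms are
therefore orthogonal, and $\EE|I|^2\le4N\Lambda^2$. By the Cauchy--Schwarz
inequality, Pinsker's inequality and the chain rule,
\[
\EE|J|^2\le N\Lambda^2\sum_{j}\EE\|\nu_j-\gamma\|^2
\le2N\Lambda^2\sum_j\EE\,H(\nu_j|\gamma)=2N\Lambda^2H(Q|\gamma^{\otimes N}).
\]
We conclude with $|I+J|^2\le2|I|^2+2|J|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:N}]
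Let $\rho^\epsilon(s)$ be the marginals of $\PP^\epsilon$. We have
$\PP^{\epsilon,N}=\QQ_A$ and $(\PP^\epsilon)^{\otimes N}=\QQ_{A'}$ for the drifts
\[
A^i(s,\bz)=B_\epsilon\Big[x^i;\frac1N\sum_j\delta_{z^j}\Big],\qquad
A'^{\,i}(s,\bz)=B_\epsilon[x^i;\rho^\epsilon(s)].
\]
Put $e(t)=H_t(\QQ_A|\QQ_{A'})$, which is bounded on $[0,T]$. By
\eqref{eq:entropy}, exchangeability and Lemma \ref{lem:drift}(a),
\[
e(t)\le\frac1{2\sigma^2}\int_0^tN\,\EE_{\QQ_A}
\big|\langle\psi_{X^1_s,\rho^\epsilon(s)},\mu^N_s-\rho^\epsilon(s)\rangle\big|^2ds .
\]
Apply Lemma \ref{lem:lln} with $\xi^j=Z^j_s$ and $\gamma=\rho^\epsilon(s)$. The
entropy that appears there is at most $e(s)$, so
\[
e(t)\le\frac{2\Lambda_\epsilon^2}{\sigma^2}\int_0^t\big(2+e(s)\big)\,ds,
\qquad\text{whence}\qquad
e(T)\le2\exp\big(2\Lambda_\epsilon^2T/\sigma^2\big)
\]
by Gronwall's lemma. Now let $A''$ be the drift equal to $A'^{\,i}$ for $i\le k$
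and to $A^i$ for $i>k$. Under $\QQ_{A''}$ the first $k$ particles have law
$(\PP^\epsilon)^{\otimes k}$. By \eqref{eq:entropy} and the exchangeability of
$\QQ_A$, we have $H_T(\QQ_A|\QQ_{A''})=\frac kN\,e(T)$. Pinsker's inequality gives
\[
\big\|\PP^{\epsilon,N}_k-(\PP^\epsilon)^{\otimes k}\big\|^2
\le\|\QQ_A-\QQ_{A''}\|^2\le\frac{2k}N\,e(T). \qedhere
\]
\end{proof}

\subsection{The limit in $\epsilon$}

\begin{proof}[Proof of Proposition \ref{prop:eps}]
Let $\rho(s)$ and $\rho^\epsilon(s)$ be the marginal densities of $\PP$ and
$\PP^\epsilon$, and put
\[
e(t)=H_t(\PP|\PP^\epsilon),\qquad
\delta_\epsilon=\int_0^T\|\rho(s)-S_\epsilon\rho(s)\|\,ds+\epsilon T|\Dd|,
\qquad C=6M^2/\sigma^2 .
\]
By \eqref{eq:entropy}, Lemma \ref{lem:drift}(b) and the inequality
$h^2(\rho(s),\rho^\epsilon(s))\le e(s)$,
\[
e(t)=\frac1{2\sigma^2}\int_0^t\!\!\int
\big|B[x;\rho(s)]-B_\epsilon[x;\rho^\epsilon(s)]\big|^2\rho(s,x,u)\,dx\,du\,ds
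\le C\int_0^te(s)\,ds+C\delta_\epsilon .
\]
Gronwall's lemma and Pinsker's inequality give
$\|\PP^\epsilon-\PP\|^2\le2C\exp(CT)\,\delta_\epsilon$.

It remains to check that $\delta_\epsilon\to0$. For any probability density $p$
on $\Dd\times\er^d$, extended by $0$ outside this set,
\[
\|p-S_\epsilon p\|\le\|(1-\beta_\epsilon)p\|
+\int_{\er^d}\phi(y)\,\|p(\cdot-\epsilon y,\cdot)-p\|\,dy\longrightarrow0,
\]
because $\beta_\epsilon\to1$ on $\Dd$ and translations are continuous in $L^1$.
Since $\|p-S_\epsilon p\|\le2$, dominated convergence in $s$ completes the proof.
\end{proof}

\appendix
\section{Appendix: proof of Corollary \ref{cor:girsanov}}

\emph{Zero drift.} Given $(Z^i_0,W^i)$, the $i$th particle follows the free
motion $dX=U\,dt$, $dU=\sigma\,dW$ until it hits $\partial\Dd$; its velocity is
then reflected and the free motion resumes. By Proposition \ref{prop:linear},
applied conditionally on $Z^i_0$, this procedure almost surely reaches time $T$
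in finitely many steps and yields the only solution. So each particle is a fixed
measurable and non-anticipating function of $(Z^i_0,W^i)$. This gives the
existence and uniqueness of $\QQ_0$.

\medskip\noindent
\emph{General drift.} On $\Ee^N$, let $w=(w^1,\dots,w^N)$ with
$w^i_t=\sigma^{-1}(U^i_t-U^i_0-K^i_t)$. This is a Brownian motion under $\QQ_0$.
Write $A_s=A(s,\bZ_s)$ and
\[
D^A_t=\exp\Big(\frac1\sigma\int_0^tA_s\cdot dw_s
-\frac1{2\sigma^2}\int_0^t|A_s|^2ds\Big).
\]
Since $A$ is bounded, $D^A$ is a $\QQ_0$-martingale. Under $\QQ_A:=D^A_T\,\QQ_0$,
the process $W=w-\sigma^{-1}\int_0^\cdot A_s\,ds$ is a Brownian motion by
Girsanov's theorem, and the initial law is unchanged. The identities defining
$X^i$ and $K^i$ still hold almost surely, because $\QQ_A\ll\QQ_0$. Hence $\QQ_A$
is the law of a solution.

Conversely, take any solution with drift $A$, and multiply the underlying
probability by $1/D^A_T$. By Girsanov's theorem the same paths then solve the
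system with zero drift, driven by $w$, and so have law $\QQ_0$. Their original
law is therefore $D^A_T\,\QQ_0$. Finally,
\[
\log\frac{D^A_t}{D^{A'}_t}=\frac1\sigma\int_0^t(A_s-A'_s)\cdot dW_s
+\frac1{2\sigma^2}\int_0^t|A_s-A'_s|^2ds,
\]
and taking the expectation under $\QQ_A$ gives \eqref{eq:entropy}.

\medskip\noindent
\emph{Densities.} Let $N=1$ and $t>0$. As $\QQ_A\ll\QQ_0$, we may assume $A=0$.
For $s<t$, the vector
\[
\zeta_s=\Big(X_s+(t-s)U_s+\sigma\int_s^t(w_\theta-w_s)\,d\theta,\ \
U_s+\sigma(w_t-w_s)\Big)
\]
is nondegenerate Gaussian given the past up to time $s$, so it has a density.
There are finitely many hits of $\partial\Dd$, so almost surely there is a
rational $s<t$ with no hit in $[s,t)$, and then $(X_t,U_{t^-})=\zeta_s$. Thus the
law of $(X_t,U_{t^-})$ charges no Lebesgue null set. In particular
$X_t\notin\partial\Dd$ almost surely, so that $Z_t=(X_t,U_{t^-})$ has a
density.\qed

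\end{document}
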